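# CONVERGENCE OF THE LANDAU LEVEL MIXING EXPANSION FOR THE EFFECTIVE ACTION AND THE CURRENT OF PLANAR FERMIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the effective action of interacting fermions in the lowest Landau level (L.L.L.), obtained by integrating out all higher levels, is a convergent power series. The bounds are uniform in the size of the sample and down to zero temperature. They require neither an ultraviolet cutoff nor a gap inside the L.L.L. The physical current is thereby represented exactly in terms of L.L.L. fields. It is also represented by an equal-time, temperature-independent L.L.L. operator, with an error exponentially small in the inverse coupling and the inverse temperature. For the Coulomb interaction we determine the radius of convergence up to constant factors.

## I. Introduction

In a strong magnetic field the dynamics of planar fermions is usually projected onto the L.L.L. [1]. The projection fails for the current, because the drift of the electrons comes from virtual transitions to higher levels [2]. Ray and Gat [3] integrated these levels out to first order in the electron mass. For slowly varying potentials, with the mediating field treated classically, they obtained an effective action and then a current from the equation of continuity.

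Rajaraman and Sondhi [4] showed that continuity misses solenoidal terms, and computed the physical current through zeroth order in the mass. That limit is also treated in [5], and gradient expansions for independent electrons are given in [6]. The effective Hamiltonian is known through second order in the interaction [7]. All of these calculations are formal. The interaction energy of a large sample exceeds the cyclotron energy, so ordinary perturbation theory does not bound the omitted terms. Volume-uniform bounds are known for lattice systems [8], but they concern truncated expansions with bounded interactions.

In this paper we control the whole series in the continuum. With $\lambda$ measuring the interactions and $1/\beta$ the temperature, both in units of the cyclotron energy, we obtain three results.

1. The effective action converges geometrically and reproduces the microscopic theory exactly.
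2. The physical current is a convergent series in L.L.L. fields. Its retardation can be removed with a local error $O(e^{-c/\lambda}+e^{-c\beta})$.
3. For Coulomb forces screened by a gate at distance $d$, the radius of convergence in the mixing parameter is of order $\ell/d$, where $\ell$ is the magnetic length. Without screening it is of order $\ell/L$ in a sample of size $L$.

To our knowledge these results are new. We use the standard tree expansion for fermions [9], and we treat ladder graphs separately, as in [10]. The feature special to our problem is that the higher levels propagate only forward in time. At short times this leaves chains and ladders as the only graphs that are not irrelevant.

Section II fixes the notation, and section III constructs the action. Section IV treats the current and section V the Coulomb interaction. Section VI discusses electromagnetic fields, four-fermi terms and edges.

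## II. Notations and Conventions

We set $\hbar$, $\ell$ and the cyclotron frequency equal to one. The fermions have $q$ spin states and live on a square torus of area $L^2=2\pi N_\phi$. Let $\pi_1,\pi_2$ be the kinetic momenta and put $\pi_0=1$. We write $|\nu|=0$ for $\nu=0$ and $|\nu|=1$ for $\nu=1,2$. The operator $\hat n=(\pi_1^2+\pi_2^2-1)/2$ has eigenprojections $P_n$, and $P\equiv P_0$. With $H_0=\sum_i\hat n_i$, the Hamiltonian is

$$H(\tau)=H_0+\sum_i\sum_{\nu=0}^2u_\nu(x_i,\tau)\,\pi_{\nu,i}+\frac12\sum_{i\ne j}u_3(x_i,\tau)\,w(x_i-x_j).\tag{2.1}$$

The imaginary time runs over $I=(-\beta/2,\beta/2]$, with $\beta\ge4$. The couplings $u_\nu$ are bounded functions and may be complex. A scalar potential $U$, a chemical potential $\mu$, an extra vector potential $A$ and a coupling constant $g$ correspond to

$$u_0=U-\mu+\tfrac12A^2+\tfrac i2\nabla\!\cdot\! A,\qquad u_{1,2}=-A_{1,2},\qquad u_3=g.\tag{2.2}$$

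We fix $a\ge0$ and normalize the real, even pair potential by

$$\|w\|\equiv\|(1+|x|)^aw\|_{1}+\|(1+|x|)^aw\|_{3/2}\le1 .\tag{2.3}$$

This allows a $1/|x|$ singularity. Unless stated otherwise, the constants $c,C$ depend only on $q$ and $a$.

**Propagators.** The higher levels propagate with $G_\tau=e^{-\tau\hat n}(1-P)$ for $\tau>0$, and $G_\tau=0$ for $\tau\le0$. On the plane, Mehler's formula gives

$$e^{-\tau\hat n}(x,y)=\frac{1}{2\pi(1-e^{-\tau})}\exp\Big[-\tfrac14\coth(\tfrac\tau2)|x-y|^2\pm\tfrac i2x\wedge y\Big],$$

whose limit as $\tau\to\infty$ is $P(x,y)$. Differentiating and summing over images, we have on the torus $|\pi_\nu P\pi_{\nu'}(x,y)|\le Ce^{-c|x-y|^2}$ and

$$|\pi_\nu G_\tau\pi_{\nu'}(x,y)|\le C\begin{cases}\tau^{-1-(|\nu|+|\nu'|)/2}e^{-c|x-y|^2/\tau}+e^{-c|x-y|^2},&\tau\le1,\\ e^{-\tau}e^{-c|x-y|^2},&\tau\ge1.\end{cases}\tag{2.4}$$

Multiply the right side by $2^{1+\tau/4}e^{\tau/4}(1+|x-y|)^a$. For $\nu=\nu'=0$ call the result $f_\tau(x-y)$. For $\nu'=0$, maximized over $\nu$, call it $f'_\tau(x-y)$. Then

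$$\|f_\tau\|_1\le Ce^{-\tau/3},\qquad\|f_\tau\|_3\le C\tau^{-2/3}e^{-\tau/3},\qquad\|f'_\tau\|_1\le C\tau^{-1/2}e^{-\tau/3}.\tag{2.5}$$

**L.L.L. operators.** The fields $c_\nu(x)=(\pi_\nu P\psi)(x)$ and $c^\dagger(x)=c_0(x)^\dagger$ are bounded operators. We fix a constant $b\ge1$ that bounds their norms. A *word* is a product of such operators carrying time labels, with a prescribed order at equal times. The symbol $\mathcal T$ denotes fermionic time ordering.

**Norms.** Let $\bar\psi,\psi_0,\psi_1,\psi_2$ be independent Grassmann fields, with $\psi_\nu$ standing for $\pi_\nu\psi$. We consider series

$$W=\sum_{m\ge1,\,k\ge0}\int W_{m,k}\;u^m\,\bar\psi^k\psi^k .$$

The factors $u$ count as commuting legs. Each kernel is a measure in the space-time positions of all $m+2k$ legs, with the appropriate permutation symmetry. We give a set of points the weight

$$\varpi=e^{\Delta_\tau/4}(1+\Delta_x)^a ,$$

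where $\Delta_\tau$ and $\Delta_x$ are its diameters on the time circle and on the torus. This weight is submultiplicative under unions of overlapping sets.

We define $|W_{m,k}|$ as the least number such that every one-leg marginal of $\varpi$ times the total variation of $W_{m,k}$, summed over discrete labels, is at most $|W_{m,k}|\,dx\,d\tau$. Thus one leg is held fixed and the others are integrated. Symmetrization does not increase this norm.

## III. Effective Action for the L.L.L.

The interaction and the covariance of the higher levels, at fugacity $z$, are

$$W=\int\sum_{\nu=0}^2u_\nu\bar\psi\psi_\nu+\frac12\int u_3(x,\tau)\,w(x-y)\,\bar\psi(x)\bar\psi(y)\psi_0(y)\psi_0(x),$$

$$\mathcal G_\nu(x,\tau;x',\tau')=\sum_{l\ge0}(-z)^l\,\pi_\nu G_{\tau-\tau'+l\beta}(x,x').\tag{3.1}$$

We call $\tau-\tau'+l\beta$ the *duration* of a propagator. The effective action is defined by

$$e^{-S(\psi)}=\int d\mu_{\mathcal G}(\phi)\,e^{-W(\psi+\phi)} ,\tag{3.2}$$

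so that $-S$ is the sum of connected graphs with lines $\mathcal G$. For $u_3=z=0$ this is the imaginary-time form of Eq. (3.3) of [3]. Inside a trace, the legs of $S$ are replaced by $c^\dagger$ and $c_\nu$, with creators on the left at equal times.

**Theorem 1.** *There is an $\epsilon>0$, depending only on $q$ and $a$, such that for all $L$, all $\beta\ge4$ and $|z|<2$,*

$$\sum_{m,k}\epsilon^m(3b)^{2k}|S_{m,k}|\le C\epsilon .\tag{3.3}$$

*If $\lambda\equiv\epsilon^{-1}\max_\nu\sup|u_\nu|<1$, then for every word $F$, including $F=1$,*

$$\sum_Nz^N\,{\rm Tr}_N\,\mathcal T\big[F\,e^{-\int H}\big]=Z_\perp\,{\rm Tr}_{\rm LLL}\,z^N\,\mathcal T\big[F\,e^{-S}\big],\qquad Z_\perp=\prod_{n\ge1}(1+ze^{-\beta n})^{qN_\phi},\tag{3.4}$$

*and both sides converge absolutely.*

In particular, truncating $S$ after order $n$ leaves a remainder of norm at most $C\lambda^{n+1}$. The proof has five steps.

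### A. One Gaussian integration

Suppose a covariance is an inner product of vectors of norm at most $\gamma$. Suppose also that its modulus times $\varpi$ has a translation-invariant majorant with integral $\alpha$. Put $\mathcal N_h(W)=\sum\rho^mh^{2k}|W_{m,k}|$ for any $\rho>0$, and let $W'$ be the result of integrating $W$ as in (3.2). Then

$$\mathcal N_h(W')\le2\,\mathcal N_{h+2\gamma}(W)\qquad\text{if}\qquad64\,\alpha\gamma^{-2}\mathcal N_{h+2\gamma}(W)\le1 .\tag{3.5}$$

To see this we use the Gram bound on the tree formula [9]. It states that the truncated expectation of $n$ monomials, containing $p$ fields in all, is at most $\gamma^{p-2(n-1)}$ times the sum, over all sets of $n-1$ contractions that join the monomials into a tree, of the product of the moduli of those contractions.

Consider a monomial with $2k$ legs and $d$ tree lines. Choosing the tree legs, and declaring each remaining leg external or integrated, gives

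$$\frac{(2k)!}{(2k-d)!}(h+\gamma)^{2k-d}\le d!\,\gamma^{-d}(h+2\gamma)^{2k}.$$

Integrating along the tree toward any fixed leg gives $\alpha^{n-1}$ times the norms of the kernels. By Cayley's formula, the sum of $\prod d_v!$ over labelled trees is at most $(n-2)!\,8^n$ for $n\ge2$. After division by $n!$, the $n$-th term is at most $(32\alpha\gamma^{-2})^{n-1}\mathcal N_{h+2\gamma}(W)^n$. This also holds for $n=1$, and summing gives (3.5).

### B. Slicing the propagator

Let $M\ge2$, $r_j=M^{-j}$ and $t_j=r_j^2$. Let $\eta$ be a fixed smooth nondecreasing function, equal to $0$ below $1$ and to $1$ above $2$. Slice $0$ is (3.1) with $G_\tau$ multiplied by $\eta(\tau)$. For slice $j\ge1$ the multiplier is $\eta(\tau/t_j)-\eta(\tau/t_{j-1})$. For the moment we keep only the slices $0\le j\le\Lambda$.

At scale $j$ we use the fields $r_j^{|\nu|}\psi_\nu$. The resulting kernel norm $|\cdot|_j$ carries a factor $1/r_j$ for each leg $\psi_1$ or $\psi_2$. We claim that step A applies to slice $j$ with

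$$\gamma_j=c_0/r_j,\qquad\alpha_j\le CM^2t_j,\tag{3.6}$$

where $c_0$ does not depend on $M$.

The bound on $\alpha_j$ follows by integrating (2.5) over the support of the slice. The factor $|z|^l$ has already been included in $f$ and $f'$.

For $\gamma_j$, let $F_n(\tau)=\eta(\tau/t)e^{-n\tau}$. Its Fourier transform satisfies

$$\|\hat F_n\|_1\le C\|F_n\|_2^{1/2}\|F_n'\|_2^{1/2}\le C(nt)^{-1/4}e^{-nt/2}=C'\!\int_{1/2}^\infty(\sigma-\tfrac12)^{-3/4}e^{-nt\sigma}d\sigma .$$

The Fourier representation writes $\sum_{n\ge1}F_n(\tau-\tau'+l\beta)\,\pi_\nu P_n(x,x')$ as an inner product. The squared norms of the vectors have the form $\sum_n\|\hat F_n\|_1\,\pi_\nu P_n\pi_\nu(x,x)$. By the last display and (2.4), this is at most

$$C\int_{1/2}^\infty(\sigma-\tfrac12)^{-3/4}\,\pi_\nu G_{t\sigma}\pi_\nu(x,x)\,d\sigma\le Ct^{-1-|\nu|}.$$

Taking direct sums over $l=0,1$ and $t=t_j,t_{j-1}$ proves the claim for $j\ge1$, where no other $l$ occurs.

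In slice $0$ the terms $l=0,1$ are treated in the same way. For $l\ge2$ we have $\eta=1$ and $G_{\tau-\tau'+l\beta}=G_{l\beta/2+\tau}G_{l\beta/2-\tau'}$. This is an inner product with squared norms at most $Ce^{-(l-1)\beta}$, which is summable against $2^l$.

### C. Chains and ladders

Let $W^{(j)}$ be the action after the slices $j+1,\dots,\Lambda$ have been integrated. Its propagators have durations at most $2t_j$, and a graph of order $m$ has at most $2m$ of them.

If $m<1/t_j$, the durations therefore add up to less than $\beta$. The graph then cannot wind around the time circle, and it lifts to the real time axis. There every fermion line runs strictly forward. It can neither close nor interact with itself. Consequently, for $m<1/t_j$:

- there are no graphs with $k=0$;
- the graphs with $k=1$ are chains of one-body vertices;
- the graphs with $k=2$ are ladders, with chains inserted in their two lines.

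Give each vertex a small weight $\rho$. The propagator that enters a pair vertex carries no derivative. Hence the line between two rungs is majorized by the space-time convolution

$$D=f*\sum_{n\ge0}(C\rho f')^{*n}.$$

Young's inequality and (2.5) give $\sup_\tau\|D_\tau\|_1\le C$ and $\int\|D_\tau\|_3\,d\tau\le C$. Let $\tilde w=(1+|x|)^a|w|$. Adding a rung to a ladder costs at most

$$C\rho\,\sup_{x,x'}\int d\tau\,dy\,dy'\;\tilde w(y-y')D_\tau(y-x)D_\tau(y'-x')\le C\rho\,\|\tilde w\|_{3/2}\int\|D_\tau\|_3\|D_\tau\|_1d\tau\le C\rho .$$

The first rung costs $C\rho\|\tilde w\|_1$, and the chains on the outgoing lines cost a constant.

A leg $\psi_1$ or $\psi_2$ can enter a ladder only through a chain whose last propagator has no derivative and has duration at most $2t_j$. Such a chain costs $C\rho t_j$, which compensates the factor $1/r_j$. Summing the geometric series, we find

$$\sum_{m<1/t_j}\rho^m|W^{(j)}_{m,1}|_j\le C\rho/r_j,\qquad\sum_{m<1/t_j}\rho^m|W^{(j)}_{m,2}|_j\le C\rho .\tag{3.7}$$

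### D. Induction over the scales

Choose $K=3b+2c_0$ and $M=2K^3$. Put $\rho_0=\epsilon$ and $\rho_{j+1}=M^{6t_j}\rho_j$, so that $\rho_j\le M^{12}\epsilon$. Define

$$\|W\|_j=t_j^2\sum_{m,k}\rho_j^m(K/r_j)^{2k}|W_{m,k}|_j .$$

By (3.7), the terms of $W^{(j)}$ with $k\le2$ and $m<1/t_j$ contribute at most $C_1\epsilon$ to $\|W^{(j)}\|_j$. We choose $C_1$ so that the bare interaction also satisfies $\|W^{(\Lambda)}\|_\Lambda\le C_1\epsilon$.

Assume $\|W^{(j+1)}\|_{j+1}\le2C_1\epsilon$. By (3.6), the condition in (3.5) holds as soon as $CM^2C_1\epsilon\le1$. We obtain

$$t_{j+1}^2\sum_{m,k}\rho_{j+1}^m(3b/r_{j+1})^{2k}|W^{(j)}_{m,k}|_{j+1}\le2\|W^{(j+1)}\|_{j+1}.$$

Each term of $\|W^{(j)}\|_j$ is at most the corresponding term on the left, multiplied by

$$M^4\,M^{-6mt_j}\,(K/M)^{2k}.$$

If $k\ge3$ or $m\ge1/t_j$, this factor is at most $K^6M^{-2}=1/4$. Hence

$$\|W^{(j)}\|_j\le C_1\epsilon+\tfrac12\|W^{(j+1)}\|_{j+1}\le2C_1\epsilon .$$

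One more application of (3.5), to slice $0$, proves (3.3) uniformly in $\Lambda$.

### E. Removal of the cutoff

In this step $L$ and $\beta$ are fixed, and constants may depend on them.

Suppose first that $w$ is bounded. Then every graph converges absolutely without the cutoff. Indeed, after $w$ is replaced by its supremum, the spatial integrals factorize over the fermion lines. A closed line contains a propagator of duration at least $\beta/2m$, which we bound in the supremum norm. All other propagators are bounded in $L^1$ by (2.5). The only remaining singularities are factors $\tau^{-1/2}$, at most one entering each one-body vertex. They form a forest and are therefore integrable.

By dominated convergence, the kernels converge in total variation as $\Lambda\to\infty$, and the limit obeys (3.3). Each kernel is a polynomial in $w$, bounded on the ball (2.3) uniformly in $\Lambda$. By polarization and density, the convergence extends to the whole ball.

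Next consider the Dyson series for the $N$-particle trace in (3.4). The operators $\pi_\nu(H_0+1)^{-1/2}$ are bounded. The Sobolev embedding $H^{2/3}\subset L^6$ gives

$$\|(H_0+1)^{-1/3}w(x_1-x_2)(H_0+1)^{-1/3}\|\le C\|w\|_{3/2}.$$

A time interval of length $s$ between vertices therefore costs at most $Cs^{-5/6}$. Taking the trace norm on the longest interval, we bound the $n$-th term by $C_N^{n+1}/\Gamma(1+n/6)$. The $N$-particle trace is thus entire in $u$ and continuous in $w$.

The free covariance is the sum of (3.1) and the L.L.L. covariance. For bounded $w$, Wick's theorem then shows that the two sides of (3.4) have the same Taylor coefficients in $u$ and $z$. By continuity this holds for every $w$ in the ball.

By (3.3) and the bound $b$ on the fields, the right side of (3.4) converges absolutely and is analytic for $\lambda<1$ and $|z|<2$. Its coefficient of $z^N$ is therefore the $N$-particle trace. This proves Theorem 1. ∎

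### F. Dependence on the temperature

Let $S^\infty$ be the sum of the same graphs on the whole time axis, with propagator $G$ and no winding terms. It does not depend on $\beta$. It obeys (3.3), as one sees by taking $z=0$ and $\beta\to\infty$.

Now restrict all vertices to $|\tau|<\beta/4$. The terms $l\ge1$ of (3.1) then occur only in slice $0$. Their contributions to $\gamma_0^2$ and $\alpha_0$ are at most $C|z|^le^{-(l-1/2)\beta}e^{\beta/8}$. With $c_0$ chosen large enough, the restricted kernels thus obey (3.3) for $|z|\le e^{\beta/4}$. At $z=0$ they equal those of $S^\infty$. The Schwarz lemma gives, at $z=1$,

$$\sum_{m,k}\epsilon^m(3b)^{2k}\,|S_{m,k}-S^\infty_{m,k}|\le Ce^{-\beta/4}\qquad\text{for the restricted kernels.}\tag{3.8}$$

## IV. Current Operators and Landau Level Mixing

Let $H$ be static and self-adjoint, with $z=1$ and $\lambda\le1/2$. We write $\langle\cdot\rangle$ for its Gibbs state. Consider a one-body observable

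$$O=\sum_i\sum_{\nu=0}^2v_\nu(x_i)\,\pi_{\nu,i},\qquad\|v\|_1=\sum_\nu\int|v_\nu| ,$$

with bounded $v_\nu$. The physical current, smeared with a vector field $\xi$, has $v_{1,2}=\xi_{1,2}$ and $v_0=-\xi\cdot A-\frac i2\nabla\cdot\xi$. It includes all solenoidal terms. Define

$$O_{\rm eff}=\int dx\sum_\nu v_\nu(x)\frac{\delta S}{\delta u_\nu(x,0)}=\sum_{m\ge0}O_m,\tag{4.1}$$

where $O_m$ has order $m$ in $u$. The value at time $0$ is well defined by translation invariance in time.

**Theorem 2.** *(i) The identity $\langle O\rangle=\sum_m\langle\mathcal TO_m\rangle$ holds, and*

$$\Big|\langle O\rangle-\sum_{m\le n}\langle\mathcal TO_m\rangle\Big|\le C(n+2)\lambda^{n+1}\|v\|_1 .\tag{4.2}$$

*(ii) The equal-time L.L.L. operator $\hat O$ defined in (4.7) below is independent of $\beta$, has norm at most $C\|v\|_1$, and satisfies*

$$|\langle O\rangle-\langle\hat O\rangle|\le C\big(e^{-c/\lambda}+e^{-c\beta}\big)\|v\|_1 .\tag{4.3}$$

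The errors are local, since they involve only $\|v\|_1$.

*Proof of (i).* By (3.4), the expectation of a word computed with $S$ equals its imaginary-time correlation function in the true Gibbs state. Hölder's inequality for traces bounds this by $b^p$ for a word of length $p$.

Each term of (4.1) has a root $(x,0)$. Let $T$ be the largest $|\tau|$ among its legs, including the legs $u$, and let $\Delta$ be their largest distance from $x$. For such rooted series, with $p$ fermion legs and order $m$, we put

$$\|F\|_h=\sum_{m,p}(\lambda\epsilon)^mh^p\int e^{T/8}(1+\Delta)^a\,|dF_{m,p}| ,$$

where all positions are now integrated. Then $|\langle\mathcal TF\rangle|\le\|F\|_b$. Equation (3.3) gives $\|O_m\|_{3b}\le C(m+1)\lambda^m\|v\|_1$. Differentiating the logarithm of (3.4) with respect to $u$ gives the identity, and (4.2) follows.

*Proof of (ii).* For a word $F$ and $0<s\le1$, let $F_s$ be obtained by multiplying all its times by $s$. This preserves the order of its legs. The limit $s\to0$ is an ordinary operator product, which we call $\Pi F$.

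Expand $e^{-S}$ in (3.4) and fix the positions of all legs of $S$. The trace with $F_s$ is then a step function of $s$, because the operators $c_\nu$ themselves do not depend on time. It jumps only when legs of $F_s$ pass legs of a factor $S$. The marginals of $S$ are absolutely continuous, so almost surely only one factor is involved in each jump.

We carry out each passage by adjacent transpositions. Every transposition produces an anticommutator $\pi_\nu P(x,y)$, multiplied by the remaining legs in a definite order. Summing the jumps and resumming the other factors of $S$, we obtain

$$\langle\mathcal TF\rangle=\langle\Pi F\rangle+\langle\mathcal T\,RF\rangle .\tag{4.4}$$

Here $RF$ is the signed sum of these terms. In each of them, leg $i$ of $F_s$ is contracted with one leg of one monomial of $S$, located at time $s\tau_i$.

To estimate $R$, hold the contracted leg of $S$ fixed and use its marginal. Its time integral is $|\tau_i|\,ds$ with $|\tau_i|\le T$, and

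$$\int_0^1T\,e^{sT/8}ds\le8e^{T/8}.$$

Its space integral converges by the Gaussian decay of $\pi_\nu P$. The other weights are absorbed by $\varpi$. For $h'<h\le2b$ we have $p\,h'^{\,p-1}\le h^p/(h-h')$, while (3.3) gives $\sum(\lambda\epsilon)^m\,2k\,h'^{\,2k-1}|S_{m,k}|\le C\lambda$. Hence

$$\|RF\|_{h'}\le\frac{C\lambda}{h-h'}\|F\|_h,\qquad b\le h'<h\le2b .\tag{4.5}$$

Let $R_\infty$ and $O^\infty$ be defined with $S^\infty$ in place of $S$. They obey the same bounds. Put $F_r=R_\infty^rO^\infty$. Dividing the interval $[3b/2,2b]$ into $r$ equal steps gives

$$\|F_r\|_{3b/2}\le C(C_2\lambda r)^r\|v\|_1\le Ce^{-r}\|v\|_1\qquad\text{for }r\le n\equiv\lfloor1/(eC_2\lambda)\rfloor .\tag{4.6}$$

We define

$$\hat O=\sum_{r<n}\Pi R_\infty^rO^\infty .\tag{4.7}$$

Its norm is at most $C\|v\|_1$, and its kernels are integrable against $(1+\Delta)^a$.

It remains to compare $R$ with $R_\infty$. Let a prime denote the part of a rooted series with $T<\beta/8$. The time weight and (3.8) give

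$$|\langle O\rangle-\langle\mathcal TF_0'\rangle|\le Ce^{-c\beta}\|v\|_1 .$$

Apply (4.4) to $F_r'$. The result differs from $\langle\Pi F_r\rangle+\langle\mathcal TF_{r+1}'\rangle$ by the expectations of four terms:

- $\Pi(F_r-F_r')$, which is small by the time weight;
- $RF_r'-(RF_r')'$, which is small by the time weight and (4.5);
- $\big((R-R_\infty)F_r'\big)'$, which is small by (3.8) and the proof of (4.5);
- $\big(R_\infty(F_r-F_r')\big)'$, for which we repeat the proof of (4.5) with no time weight on the output, using $T\le Ce^{-c\beta}e^{T/8}$ for $T\ge\beta/8$.

Each is at most $Ce^{-c\beta}\|F_r\|_{3b/2}$. Summing over $r<n$ with (4.6), and using $|\langle\mathcal TF_n'\rangle|\le Ce^{-n}\|v\|_1$, proves (4.3). ∎

**The first three orders.** Take $O$ Hermitian and $n\ge3$. Let $\mathbf P$ project onto states with all particles in the L.L.L., and put

$$V=H-H_0,\qquad V_0=\mathbf PV\mathbf P,\qquad\Gamma=(1-\mathbf P)H_0^{-1},\qquad X=\Gamma V\mathbf P .$$

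Let $O_P$ be $O$ with both of its fields projected onto the L.L.L. As an operator on the L.L.L. Fock space,

$$\hat O=O_P-\big[\mathbf POX+{\rm h.c.}\big]+X^\dagger(O-O_P)X+\big[\mathbf PO\,\Gamma(VX-XV_0)+{\rm h.c.}\big]+\cdots.\tag{4.8}$$

The first bracket comes from a single vertex before or after the source. Two vertices on opposite sides of the source give $X^\dagger OX$, less the disconnected part $X^\dagger O_PX$.

For two vertices before the source, write the first-order term as $\mathbf POX=\sum n_\alpha^{-1}A_\alpha B_\alpha$. Here $\alpha$ labels the excited orbital, $n_\alpha$ is its level, and $A_\alpha,B_\alpha$ are L.L.L. operators. The connected graphs give $\mathbf PO\Gamma VX-\sum n_\alpha^{-2}A_\alpha V_0B_\alpha$. The map $R_\infty$ adds $\sum n_\alpha^{-2}A_\alpha[V_0,B_\alpha]$. The sum of these is the last bracket.

For the current, the first two orders of (4.8) are those of [4]. The remaining terms displayed are linear in the electron mass, which is the order studied in [3]. They contain up to three-body operators and involve no gradient expansion.

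## V. Coulomb Interaction between the Electrons

Let $H=H_0+\kappa\sum_{i<j}w(x_i-x_j)$, where $\kappa$ is the ratio of the Coulomb energy to the cyclotron energy. We consider the periodization of the gate-screened potential

$$w_d(x)=|x|^{-1}-(|x|^2+4d^2)^{-1/2},\qquad d\ge1,$$

and the unscreened potential with a neutralizing background,

$$w_C(x)=L^{-2}\sum_{k\ne0}\frac{2\pi}{|k|}e^{ik\cdot x}.$$

Take $a=0$ and $z=1$, and build $S$ from these potentials without normalizing them. Let $\kappa_*$ be the radius of convergence of $\sum\kappa^m(3b)^{2k}|S_{m,k}|$.

**Theorem 3.** *For all $L$ and all $\beta\ge4$,*

$$\frac cd\le\kappa_*\le\frac1{2qd}\quad\text{for }w_d,\qquad\qquad\frac cL\le\kappa_*\le\frac CL\quad\text{for }w_C .\tag{5.1}$$

*Proof.* On the plane, $\|w_d\|_1=4\pi d$ and $\|w_d\|_{3/2}=Cd^{1/3}$. Since $w_d$ is radially decreasing, its images add at most $Cd/L^2$ pointwise. Thus $\|w_d\|\le Cd$ on the torus. Scaling gives $\|w_C\|\le CL$. The lower bounds now follow from Theorem 1.

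For the upper bounds we make Dyson's collapse argument [11] precise. Stahl's theorem [12] states that, for Hermitian matrices $A$ and $B\ge0$, the function ${\rm Tr}\,e^{A-tB}$ is the Laplace transform of a positive measure. By shifting $B$, the even Taylor coefficients at $t=0$ are nonnegative for every Hermitian $B$.

We apply this to $Z_N(\kappa)={\rm Tr}_Ne^{-\beta H}=\sum_na_{N,n}\kappa^n$, first truncated to finitely many levels. The estimates of step E allow us to remove the truncation, so $a_{N,2n}\ge0$. For $0<r<\kappa_*$, the right side of (3.4) has a Taylor series that converges absolutely at $r$. Therefore

$$\sum_NZ_N(-r)\le2\sum_nr^{2n}\sum_Na_{N,2n}<\infty .\tag{5.2}$$

It suffices to find states whose energy at $\kappa=-r$ tends to $-\infty$ as $N\to\infty$.

For $w_d$, replace $|x|^{-1}$ by $(|x|^2+\delta^2)^{-1/2}$ with $0<\delta<2d$. This lowers the potential. The new potential has a nonnegative Fourier transform, equal to $2\pi(2d-\delta)$ at zero. Hence

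$$\sum_{i<j}w_d\ge\pi(2d-\delta)N^2/L^2-C_{L,d,\delta}N .$$

The state that fills $n$ levels has $N=qnL^2/2\pi$ and kinetic energy $N(n-1)/2$. Its total energy is at most $\frac12Nn[1-rq(2d-\delta)]+O(N)$. For $r>1/(2qd)$ and small $\delta$, this contradicts (5.2).

For $w_C$, insert $e^{-\delta|k|}$ in the Fourier sum. The original potential is at least the new one minus $2\pi\delta/L^2$. Confine the particles to a square of side $L/4$, keep only the modes $k=(\pm2\pi/L,0)$, and take $\delta=L/20$. This gives

$$\sum_{i<j}w_C\ge\frac{e^{-2\pi\delta/L}N^2}{2L}-\frac{\pi\delta N^2}{L^2}-C_LN\ge\frac{N^2}{5L}-C_LN .$$

The lowest $N$ Dirichlet modes of the square have kinetic energy at most $CN^2/L^2+C_LN$. Thus (5.2) fails once $rL$ exceeds a constant. ∎

Screening is therefore necessary for a radius of convergence that is uniform in the volume. The upper bounds concern the grand-canonical power series. They do not imply an instability at positive $\kappa$.

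## VI. Electromagnetic Fields, Four-Fermi Terms and Edges

Theorem 1 allows the fields in (2.2) to vary arbitrarily in space and imaginary time, provided $U-\mu$, $A$ and $\nabla\cdot A$ are small. Repeated differentiation of (3.4) thus expresses all imaginary-time density and current correlations through the L.L.L. theory.

A four-fermi term of strength $g$, smeared over a range $r\le1$, has norm of order $|g|r^{-2/3}$. It is covered when this number is small. The limit of zero range at fixed $g$ is not covered.

A droplet may be confined by a potential step of any shape, with height a small fraction of the cyclotron energy. If $\xi$ is supported near its edge, Theorem 2 gives the physical edge current. The error involves only the norm of $v$ in that region and does not grow with the size of the sample.

## VII. Conclusion

We have shown that integrating out the higher Landau levels is a convergent operation for interacting fermions in the continuum, including potentials with a Coulomb singularity. The resulting action gives the physical current exactly. An equal-time L.L.L. operator gives it with exponential accuracy, whether or not the L.L.L. state is gapped. For Coulomb forces, the range of convergence in $\kappa$ is set by the screening length.

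We have not estimated $\epsilon$ numerically, and the proof does not reach the experimental regime $\kappa\sim1$. It also remains open whether an expansion that keeps the unscreened Coulomb tail nonperturbatively can converge uniformly in the volume.

## References

[1] S. M. Girvin and T. Jach, Phys. Rev. B **29**, 5617 (1984).

[2] S. L. Sondhi and S. A. Kivelson, Phys. Rev. B **46**, 13319 (1992).

[3] R. Ray and G. Gat, hep-th/9401090. See also R. Ray and B. Sakita, hep-th/9304033; J. Martinez and M. Stone, Int. J. Mod. Phys. B **7**, 4389 (1993).

[4] R. Rajaraman and S. L. Sondhi, cond-mat/9406020.

[5] D. X. Nguyen, D. T. Son and C. Wu, arXiv:1411.3316.

[6] T. Champel, S. Florens and L. Canet, arXiv:0806.3038.

[7] G. Murthy and R. Shankar, cond-mat/0201082; W. Bishara and C. Nayak, arXiv:0906.2516; I. Sodemann and A. H. MacDonald, arXiv:1302.3896; M. R. Peterson and C. Nayak, arXiv:1303.1541; S. H. Simon and E. H. Rezayi, arXiv:1303.2809.

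[8] S. Bravyi, D. DiVincenzo and D. Loss, arXiv:1105.0675; D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017). The latter uses optimal truncation, as we do in (4.6).

[9] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987); G. Gentile and V. Mastropietro, Phys. Rep. **352**, 273 (2001). For estimates of the form (3.5), see M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

[10] J. Feldman, H. Knörrer and E. Trubowitz, math-ph/0209045 and math-ph/0209046.

[11] F. J. Dyson, Phys. Rev. **85**, 631 (1952).

[12] H. R. Stahl, Acta Math. **211**, 255 (2013).
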